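\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}

\title{Central Limit Theorem in High Dimensions:\\
Near $1/\sqrt n$ Rates via an Iterated Lindeberg Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lopes gives a Berry--Esseen bound over hyperrectangles, of order
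$n^{-1/2}$ up to powers of $\log(pn)$, for sums of $n$ i.i.d.\ vectors in
$\R^p$ with sub-Gaussian or sub-exponential entries and an invertible
correlation matrix. Existing proofs localize the derivatives of a smoothed
indicator near the boundary of the hyperrectangle, and then bound the
probability that a non-Gaussian sum falls there, usually by induction. This
paper gives a short, self-contained proof of a slightly stronger bound that
needs neither step. Lindeberg's identity is applied to its own remainder about
$\log n$ times, and every resulting term is controlled by one uniform
derivative bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian approximation over hyperrectangles is the basis of many methods for
simultaneous inference when the dimension exceeds the sample size. For centered
i.i.d.\ vectors $X_1,\dots,X_n\in\R^p$, the error of this approximation is
\[
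\sD_n=\sup_{A\in\mathscr R}\big|\P(S_n\in A)-\P(Y\in A)\big|,
\]
where $S_n=n^{-1/2}\sum_{i=1}^nX_i$, the vector $Y$ is centered Gaussian with
the covariance matrix of $X_1$, and $\mathscr R$ is the class of
hyperrectangles.

Bounds with logarithmic dependence on $p$ go back to \citet{CCK13}. Up to
logarithms, their rate $n^{-1/8}$ was improved to $n^{-1/6}$ by \citet{CCK17}
and to $n^{-1/4}$ by \citet{CCKK22}. When the smallest eigenvalue $\rho$ of the
correlation matrix is positive, \citet{FK21} obtained $n^{-1/3}$, and
\citet{Lopes22} obtained $n^{-1/2}$. The last result is the subject of this
paper. It was extended to non-identical summands with three moments by
\citet{KR20}, and its logarithmic factors were sharpened by \citet{CCK23} and,
for bounded summands, by \citet{AL26}. Recently, \citet{LM26} and
\citet{CCKK26} removed the condition $\rho>0$.

These proofs of near $n^{-1/2}$ rates have two steps in common. The first shows
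that the derivatives of a smoothed indicator of $A$ are concentrated in a thin
layer around the boundary of $A$. The second bounds the probability that a
\emph{non-Gaussian} sum lies in that layer. In \citet{Lopes22}, \citet{KR20},
\citet{CCK23} and \citet{LM26}, this probability is bounded in terms of the
approximation error itself, which leads to a recursive inequality.
\citet{AL26} and \citet{CCKK26} bound it by a separate anti-concentration
theorem. In the former paper, that theorem is derived from the noise
sensitivity bound of \citet{Kane14} and the scalar Berry--Esseen theorem.

The proof given here omits both steps. The terms of Lindeberg's telescoping sum
still contain non-Gaussian summands, and we replace these by Gaussian ones in
the same way, for a total of $r$ rounds. The outcome is a classical identity of
\citet{Berg51}. The following informal calculation, which ignores constants
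depending on $p$, $\rho$, $r$ and the moments, shows why this helps. Suppose
that the indicator has been smoothed at scale $\e$. The remainder contains about
$k^{r-1}$ terms with $r$ replacements and $k$ Gaussian summands. In such a
term, each replacement contributes a factor $(k+n\e^2)^{-3/2}$. So the
remainder has order
\[
\sum_{k\ge1}k^{r-1}(k+n\e^2)^{-3r/2}\ \approx\ (\e\sqrt n)^{-r}.
\]
Balancing this with the smoothing error $\e$ gives $n^{-1/4}$ for $r=1$ and
$n^{-1/3}$ for $r=2$. For $r\approx\log n$, the remainder becomes negligible
once $\e\sqrt n$ is polylogarithmic.

To make this rigorous, we need to know how the derivatives of a smoothed
indicator grow with their order. A short generating function argument answers
this (Lemma~\ref{lem:deriv}). The same lemma gives the one anti-concentration
bound that is needed, which concerns only the Gaussian vector $Y$. As a result,
the proof uses no outside result beyond Taylor's formula and standard
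inequalities.

\medskip
\noindent\emph{Remark.} Several ingredients are due to others. Bergstr\"om's
identity is a standard tool for asymptotic expansions of fixed order; see also
\citet{BG08}. The use of $\rho>0$ to extract smoothing from the Gaussian
summands comes from \citet{FK21} and \citet{Lopes22}. For each fixed order,
derivative bounds like Lemma~\ref{lem:deriv} are due to \citet{Bentkus90},
\citet{AHT98} and \citet{FK21}, and a generating product appears in the proof
of a localized version by \citet{AL26}. Expanding to fourth order so that third
moments enter only coordinatewise is also a known device, used for instance by
\citet{AL26}. What we have not seen elsewhere is the use of Bergstr\"om's
identity at order $\log n$ as a substitute for boundary estimates. (The
iterative Lindeberg method of \citet{CCKK22} is different, as it iterates a
recursive bound involving boundary probabilities.)

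\medskip
\noindent\emph{Notation.} We write $\log t=\max\{\ln t,1\}$ and $L=\log(pn)$,
so that $L\ge 1$ and $pn\le e^L$. The letter $c$ stands for a positive absolute
constant that can change from line to line. For $q\in\{1,2\}$, let
$\|U\|_{\psi_q}=\inf\{t>0:\E\exp(|U|^q/t^q)\le2\}$. The members of $\mathscr R$
are the products of $p$ intervals of any type, possibly unbounded or empty. The
standard normal density is $\phi$, the all-ones vector is $\one$, and
$Z\sim N(0,I_p)$ is independent of all other variables. For a smooth function
$f:\R^p\to\R$ and an integer $m\ge0$, put
\[
\|\nabla^mf(s)\|_1=\sum_{l_1,\dots,l_m=1}^p
|\partial_{l_1}\cdots\partial_{l_m}f(s)|,
\qquad |f|_m=\sup_{s\in\R^p}\|\nabla^mf(s)\|_1 .
\]
Thus $|f|_0$ is the supremum norm. The functions to which this notation is
applied have bounded derivatives of every order, so they can be differentiated
under expectations. In particular, averaging over translations,
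$f\mapsto\E f(\cdot+U)$, does not increase $|f|_m$.

\medskip
\noindent\emph{Outline.} Section~\ref{sec:main} states the theorem, and
Section~\ref{sec:steps} reduces it to a bound on a single term of
Bergstr\"om's identity. That bound is proved in Section~\ref{sec:term}, using
two lemmas from Section~\ref{sec:prep}. Section~\ref{sec:background} proves two
routine facts about smoothing and moments.

\section{Main result}\label{sec:main}

\begin{theorem}[Gaussian approximation]\label{thm:main}
Let $n,p\ge1$ and $q\in\{1,2\}$, and let $X_1,\dots,X_n$ be centered i.i.d.\
vectors in $\R^p$. Assume that
$\nu_q=\max_{l\le p}\|X_{1l}/\sqrt{\var(X_{1l})}\|_{\psi_q}<\infty$, and that
the correlation matrix of $X_1$ has smallest eigenvalue $\rho>0$. Then, for an
absolute constant $C$,
\begin{equation}\label{eqn:main}
\sD_n\ \le\ \frac{C\,\nu_q^{2}\,\log^{2+2/q}(pn)\,\log^2(n)}
{\rho^{3/2}\,n^{1/2}}.
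\end{equation}
In particular, with $r_1=6$ and $r_2=4$,
\begin{equation}\label{eqn:lopes}
\sD_n\ \le\ \frac{C\,\nu_q^{4}\,\log^{r_q}(pn)\,\log(n)}{\rho^{3/2}\,n^{1/2}}.
\end{equation}
\end{theorem}

\noindent\emph{Remarks.} The bound \eqref{eqn:lopes} is Theorem 2.1 of
\citet{Lopes22}, under the same hypotheses. It follows from \eqref{eqn:main}
because $\log(n)\le\log(pn)$, $3+2/q\le r_q$, and $\nu_q\ge1$
(Lemma~\ref{lem:moments}). Sharper bounds are now known, notably those of
\citet{CCKK26}, so the contribution of this paper is the proof and not the
rate.

\section{The main steps in the proof of Theorem~\ref{thm:main}}
\label{sec:steps}

\noindent\emph{Preliminary comments.} Rescaling the coordinates leaves $\sD_n$
unchanged. We therefore assume from now on that $\Sigma=\E[X_1X_1^\top]$ has
unit diagonal, so that $\Sigma\succeq\rho I_p$ and $\rho\le1$. The tail
assumption is used only to supply a number $B\ge1$ such that
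\begin{equation}\label{eqn:B}
\max_{l\le p}\E|X_{1l}|^3\le B
\qquad\text{and}\qquad
\E\|X_1\|_\infty^4+\E\|Y\|_\infty^4\le B^2L .
\end{equation}
By Lemma~\ref{lem:moments}, we can take $B=c\,\nu_q^2L^{2/q-1/2}$.

\medskip
\noindent\emph{Iterating Lindeberg's identity.} Define operators on bounded
smooth functions by
\[
\sP f(s)=\E f(s+X_1/\sqrt n),\qquad
\sG f(s)=\E f(s+Y/\sqrt n),\qquad
\Delta=\sP-\sG .
\]
They commute with each other and with differentiation, and
$\E f(S_n)-\E f(Y)=(\sP^n-\sG^n)f(0)$. The next identity is due to
\citet{Berg51}. The case $r=1$ is Lindeberg's telescoping sum.

\begin{lemma}\label{lem:identity}
For every integer $1\le r\le n$,
\begin{equation}\label{eqn:identity}
\sP^n-\sG^n=\sum_{j=1}^{r-1}\binom nj\Delta^j\sG^{n-j}
\ +\ \sum_{k=r}^{n}\binom{k-1}{r-1}\sP^{n-k}\Delta^r\sG^{k-r}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\sP^n=(\sG+\Delta)^n$ as the sum of all words of length $n$ in $\sG$
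and $\Delta$. The words with fewer than $r$ letters $\Delta$ give $\sG^n$ and
the first sum. Group the other words by the position $k$ of the $r$th letter
$\Delta$. There are $\binom{k-1}{r-1}$ choices for the first $k$ letters, each
with product $\Delta^r\sG^{k-r}$. The last $n-k$ letters are unrestricted, and
they sum to $\sP^{n-k}$.
\end{proof}

We fix the order of the expansion and the smoothing scale as
\begin{equation}\label{eqn:choices}
r=\lceil\log n\rceil,\qquad
\e=\frac{16^3e^2\,B\,r^2L^{3/2}}{\rho\sqrt n}.
\end{equation}
Note that $1\le r\le n\le e^r$. One estimate, proved in
Section~\ref{sec:term}, covers all the terms in \eqref{eqn:identity}.

\begin{proposition}\label{prop:term}
Let $A\in\mathscr R$ and $f(s)=\P(s+\e Z\in A)$. For all integers $j,k$ with
$1\le j\le r$ and $j\le k\le n$,
\[
\binom kj\,\big|\Delta^j\sG^{k-j}f\big|_0
\ \le\ e^{1-j}\,\frac{\e}{\sqrt\rho}\,\sqrt{\frac nk}.
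\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply \eqref{eqn:identity} to the function $f$ in
Proposition~\ref{prop:term}, and evaluate at $0$. Since $\sP$ does not increase
$|\cdot|_0$ and $\binom{k-1}{r-1}\le\binom kr$, the proposition gives, for
every $A\in\mathscr R$,
\[
\big|\P(S_n+\e Z\in A)-\P(Y+\e Z\in A)\big|
\ \le\ \frac{\e}{\sqrt\rho}\bigg(\sum_{j=1}^{r-1}e^{1-j}
+e^{1-r}\sum_{k=r}^n\sqrt{\frac nk}\bigg)
\ \le\ \frac{8\e}{\sqrt\rho}.
\]
Here the first sum is at most $2$, the second is at most $2n$, and
$ne^{-r}\le1$. By Lemma~\ref{lem:smoothing}, removing the noise $\e Z$ costs at
most $c\,\e L/\sqrt\rho+4/n$. As $1/n\le\e$ and $r\le2\log n$, we obtain
\[
\sD_n\ \le\ \frac{c\,\e L}{\sqrt\rho}
\ \le\ \frac{c\,B\,L^{5/2}\log^2(n)}{\rho^{3/2}\,n^{1/2}} .
\]
Substituting $B=c\,\nu_q^2L^{2/q-1/2}$ proves \eqref{eqn:main}.\qed

\section{Preparatory items}\label{sec:prep}

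\subsection{Derivatives of all orders}

\begin{lemma}\label{lem:deriv}
Let $V$ be a centered Gaussian vector in $\R^p$ with covariance matrix
$\Gamma\succeq\sigma^2I_p$, where $\sigma>0$. Let $A\in\mathscr R$ and
$h(s)=\P(s+V\in A)$. Then, for every integer $m\ge0$,
\[
|h|_m\ \le\ e\,m!\,\big(4\sqrt L/\sigma\big)^m .
\]
\end{lemma}

\begin{proof}
In distribution, $V$ is the sum of $\sigma Z$ and an independent
$N(0,\Gamma-\sigma^2I_p)$ vector. The second vector only averages over
translations, so we may assume $V=\sigma Z$. By scaling, we may also assume
$\sigma=1$. If $A=\prod_l\mathcal I_l$, then $h(s)=\prod_lg_l(s_l)$, where
$g_l(x)=\int_{\mathcal I_l}\phi(y-x)\,dy$.

Put $\theta=1/(4\sqrt L)$. Fix $l$ and $x$, and let $J=\mathcal I_l-x$. For
$i\ge1$, the function $\phi^{(i)}$ has integral zero over $\R$, so
\[
|g_l^{(i)}(x)|=\Big|\int_J\phi^{(i)}(y)\,dy\Big|
\le\int_{\R\setminus J}|\phi^{(i)}(y)|\,dy .
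\]
The Taylor coefficients of $z\mapsto\phi(y+z)=\phi(y)e^{-yz-z^2/2}$ are bounded
in absolute value by those of $z\mapsto\phi(y)e^{|y|z+z^2/2}$. Hence
\[
\sum_{i\ge1}\frac{\theta^i}{i!}|\phi^{(i)}(y)|
\le\phi(y)\big(e^{\theta|y|+\theta^2/2}-1\big).
\]
Writing $U=e^{\theta|\zeta|+\theta^2/2}$ with $\zeta\sim N(0,1)$, we conclude
that
\[
\sum_{i\ge0}\frac{\theta^i}{i!}|g_l^{(i)}(x)|
\ \le\ \E\big[1\{\zeta\in J\}+(U-1)1\{\zeta\notin J\}\big]
\ \le\ 1+\E\big[(U/2)^{4L}\big].
\]
The last step holds because $u-1\le1$ for $u\le2$, while
$u-1\le(u/2)^2\le(u/2)^{4L}$ for $u\ge2$. Moreover,
\[
\E\big[(U/2)^{4L}\big]=16^{-L}e^{1/8}\,\E e^{\sqrt L|\zeta|}
\ \le\ 2e^{1/8}\big(\sqrt e/16\big)^L\ \le\ e^{-L}\ \le\ 1/p .
\]
Now multiply over the coordinates. A mixed partial derivative of order $m$ with
multi-index $(i_1,\dots,i_p)$ occurs $m!/(i_1!\cdots i_p!)$ times in
$\nabla^mh$, and so
\[
\sum_{m\ge0}\frac{\theta^m}{m!}\|\nabla^mh(s)\|_1
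=\prod_{l=1}^p\,\sum_{i\ge0}\frac{\theta^i}{i!}|g_l^{(i)}(s_l)|
\ \le\ (1+1/p)^p\ \le\ e .
\]
Each term on the left is therefore at most $e$.
\end{proof}

\subsection{Moment matching}

\begin{lemma}\label{lem:taylor}
Let $j\ge1$ be an integer and let $0<\Omega\le\sqrt n/(BL)$. If
$|h|_m\le e\,\Omega^m$ for $0\le m\le4j$, then
\[
|\Delta^jh|_0\ \le\ e\,\big(B\,\Omega^3n^{-3/2}\big)^j .
\]
\end{lemma}

\begin{proof}
For a smooth function $g$ with bounded derivatives, expand
$g(s+X_1/\sqrt n)$ and $g(s+Y/\sqrt n)$ about $s$ to third order, with integral
remainder, and take expectations. The terms of order at most two cancel. The
third moments of $Y$ vanish, and every mixed third moment of $X_1$ is at most
$B$ in absolute value, by H\"older's inequality. Thus
\[
|\Delta g(s)|\le\frac{B\,\|\nabla^3g(s)\|_1}{6n^{3/2}}
+\sum_{W\in\{X_1,Y\}}\int_0^1\frac{(1-\tau)^3}{6n^2}\,
\E\Big[\|W\|_\infty^4\,
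\big\|\nabla^4g\big(s+\tfrac{\tau W}{\sqrt n}\big)\big\|_1\Big]d\tau .
\]
Apply this to each partial derivative $\partial_{l_1}\cdots\partial_{l_m}g$,
sum over $l_1,\dots,l_m$, and then take the supremum over $s$. By
\eqref{eqn:B},
\[
|\Delta g|_m\ \le\ \frac{B}{6n^{3/2}}|g|_{m+3}+\frac{B^2L}{24n^2}|g|_{m+4}.
\]
Since $BL\Omega\le\sqrt n$, it follows that if $|g|_m\le a\,\Omega^m$ for
$m\le M$, then $|\Delta g|_m\le(B\Omega^3n^{-3/2})\,a\,\Omega^m$ for
$m\le M-4$. Use this $j$ times, starting from $g=h$, $a=e$ and $M=4j$.
\end{proof}

\section{Proof of Proposition~\ref{prop:term}}\label{sec:term}

Let $h=\sG^{k-j}f$. Then $h(s)=\P(s+V\in A)$, where $V$ is centered Gaussian
with covariance matrix
\[
\e^2I_p+\frac{k-j}{n}\,\Sigma\ \succeq\ \sigma^2I_p,
\qquad \sigma^2:=\e^2+\frac{\rho(k-j)}{n}.
\]
By \eqref{eqn:choices} we have $\e^2\ge r/n\ge\rho j/n$, and hence
\begin{equation}\label{eqn:sigma}
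\sigma\ge\e\qquad\text{and}\qquad\sigma^2\ge\rho k/n .
\end{equation}
Put $\Omega=16j\sqrt L/\sigma$. Since $m!\le(4j)^m$ for $m\le4j$,
Lemma~\ref{lem:deriv} gives $|h|_m\le e\,\Omega^m$ for these $m$. Also,
$BL\Omega\le16rBL^{3/2}/\e\le\sqrt n$, so Lemma~\ref{lem:taylor} applies. By
\eqref{eqn:sigma}, we have $\binom kj\le(ek/j)^j\le(en\sigma^2/(\rho j))^j$.
Therefore
\[
\binom kj|\Delta^jh|_0
\ \le\ e\bigg(\frac{en\sigma^2}{\rho j}\cdot
\frac{16^3Bj^3L^{3/2}}{\sigma^3n^{3/2}}\bigg)^{j}
=\ e\bigg(\frac{j^2}{r^2}\cdot\frac{\e}{e\sigma}\bigg)^{j}
\ \le\ e^{1-j}\Big(\frac\e\sigma\Big)^j .
\]
Finally, \eqref{eqn:sigma} gives
$(\e/\sigma)^j\le\e/\sigma\le\e\sqrt{n/(\rho k)}$.\qed

\section{Background results}\label{sec:background}

Both lemmas below are standard, and we prove them to keep the paper
self-contained. The inequality \eqref{eqn:anti} is a weak form of the
anti-concentration inequality of \citet{Nazarov03}.

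\begin{lemma}\label{lem:smoothing}
Let $\e>0$ and
$\eta=\sup_{A\in\mathscr R}|\P(S_n+\e Z\in A)-\P(Y+\e Z\in A)|$. Then
\[
\sD_n\ \le\ \eta+c\,\e L/\sqrt\rho+4/n .
\]
\end{lemma}

\begin{proof}
Write a nonempty $A\in\mathscr R$ as $A_+\cap A_-$, where $A_+$ imposes only
the upper constraints on the coordinates and $A_-$ only the lower ones. For
$u\in\R$, let $A^u=(A_++u\one)\cap(A_--u\one)$. These hyperrectangles increase
with $u$, and $A^0=A$. For $u>0$, the set $A^u\setminus A^{-u}$ is covered by
\[
(A_++u\one)\setminus(A_+-u\one)
\qquad\text{and}\qquad
(A_--u\one)\setminus(A_-+u\one).
\]
The probabilities that $Y$ lies in these two sets are
$|h_\pm(u\one)-h_\pm(-u\one)|\le2u|h_\pm|_1$, where
$h_\pm(s)=\P(s+Y\in A_\pm)$. So Lemma~\ref{lem:deriv}, with $m=1$ and
$\sigma^2=\rho$, gives
\begin{equation}\label{eqn:anti}
\P(Y\in A^u\setminus A^{-u})\ \le\ 16e\,u\sqrt{L/\rho}.
\end{equation}

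Let $t=2\e\sqrt L$, so that $\P(\|\e Z\|_\infty>t)\le2pe^{-2L}\le2/n$. If
$x\in A^u$ and $\|z\|_\infty\le t$, then $x+z\in A^{u+t}$. Hence, when
$(W,W')$ is either $(S_n,Y)$ or $(Y,S_n)$, and $u\in\R$,
\begin{align*}
\P(W\in A^u)&\le\P(W+\e Z\in A^{u+t})+2/n\\
&\le\P(W'+\e Z\in A^{u+t})+\eta+2/n
\ \le\ \P(W'\in A^{u+2t})+\eta+4/n .
\end{align*}
Taking $u=0$ in the first case and $u=-2t$ in the second, we get
\[
\P(Y\in A^{-2t})-\eta-4/n\ \le\ \P(S_n\in A)\ \le\ \P(Y\in A^{2t})+\eta+4/n .
\]
Since $A^{-2t}\subset A\subset A^{2t}$, the claim follows from
\eqref{eqn:anti} with $u=2t$.
\end{proof}

\begin{lemma}\label{lem:moments}
Under the conditions of Theorem~\ref{thm:main}, with unit variances, we have
$\nu_q\ge1$, and \eqref{eqn:B} holds with $B=c\,\nu_q^2L^{2/q-1/2}$ for a large
enough absolute constant $c$.
\end{lemma}

\begin{proof}
We have $\E\exp(|X_{1l}|^q/\nu_q^q)\le2$ for every $l$. The inequality
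$\exp(y^q)\ge1+y^2$ for $y\ge0$ then gives $\nu_q\ge1$. The inequality
$y^a\le a^ae^y$ for $y\ge0$ and $a>0$ gives
$\E|X_{1l}|^b\le2\nu_q^b\,b^{b/q}$ for every real $b\ge1$. With $b=4$, the
Cauchy--Schwarz inequality yields
$\E|X_{1l}|^3\le(\E X_{1l}^2\,\E X_{1l}^4)^{1/2}\le c\,\nu_q^2$. With $b=4L$,
Jensen's inequality yields
\[
\E\|X_1\|_\infty^4\le\Big(\sum_{l=1}^p\E|X_{1l}|^{4L}\Big)^{1/L}
\le(2p)^{1/L}\nu_q^4(4L)^{4/q}\le c\,\nu_q^4L^{4/q}.
\]
Since $\|Y_l\|_{\psi_2}\le2$, the same calculation gives
$\E\|Y\|_\infty^4\le cL^2\le c\,\nu_q^4L^{4/q}$.
\end{proof}

\end{document}
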